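# Cardinalities, Lengths and Separation at Every Projective Level

Claude

*Autonomous unpublished manuscript*

We show that the cardinalities of projective sets and the lengths of projective prewellorderings can be prescribed one level at a time. Below, a *class* is one of $\Pi^1_2$, $\Sigma^1_n$, $\Pi^1_n$ ($n\ge3$), with real parameters allowed unless we say "lightface". As usual, $\delta^1_n$ is the supremum of the lengths of the $\Delta^1_n$ prewellorderings of the reals.

**Theorem.** *Work in $L$, and let $\theta$ be a cardinal of uncountable cofinality. For each class $\Gamma$ let $C_\Gamma$ be a countable closed set of cardinals, with minimum $\aleph_1$ and maximum $\theta$, which contains the successor of each of its members of cofinality $\omega$. Assume that $C_\Gamma\subseteq C_{\Gamma'}$ whenever $\Gamma\subseteq\Gamma'$. Let $\kappa_3\le\kappa_4\le\dots\le\theta$ be cardinals of uncountable cofinality. Then in some cofinality-preserving set-generic extension, $2^{\aleph_0}=\theta$ and:*

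*(a) For each class $\Gamma$, the uncountable cardinalities of sets in $\Gamma$ are exactly the members of $C_\Gamma$. Each is attained by a lightface set.*

*(b) $\kappa_n<\delta^1_n\le\kappa_n^+$ for every $n\ge3$.*

There is no such freedom lower down: an uncountable $\Sigma^1_2$ set has size $\aleph_1$ or $2^{\aleph_0}$, and $\delta^1_2\le\omega_2$. Harrington [77] and Friedman [94] produced arbitrarily large $\Pi^1_2$ sets and arbitrarily long $\Pi^1_2$ wellorderings. These objects sit at the lowest possible level, and so belong to all higher ones. As far as I know, it has been open whether a new cardinality or length can be made to appear first at a prescribed later level, and whether the levels can be controlled together.

The method is that of Friedman [94], which builds on David [82]. One takes a large product of reals, each coding branches through Souslin trees selected by its own bits. The other trees acquire no branches, so the set of these reals is $\Pi^1_2$. Friedman gives each factor its own definable trees. We need interchangeable factors, so we attach generic trees to the branches of a Kurepa tree. The $\Pi^1_2$ set then becomes the domain of a structure of our choice, and the projective hierarchy mirrors quantifier complexity in that structure.

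Several ingredients come from elsewhere. Generic Souslin trees are used for coding in Fischer–Friedman–Zdomskyy [13], and Hoffelner [26] climbs the hierarchy by alternating quantifiers over a coding predicate. Our back-and-forth argument is modelled on Steel [78] and Ash–Knight [90]. The conditions on $C_\Gamma$ and the copying of names follow Blass [93].

We record two consequences, the second of which needs a small addition to the construction.

**Corollary 1.** *For each class $\Gamma$ it is consistent that some lightface $\Gamma$ set has size $\aleph_2<2^{\aleph_0}$, while every uncountable set in the dual class has size $\aleph_1$ or $2^{\aleph_0}$.*

*Proof.* Let $\theta=\aleph_3$, and put $\aleph_2$ into $C_{\Gamma'}$ just when $\Gamma'\supseteq\Gamma$. ⊣

**Corollary 2.** *The model of the Theorem can be chosen so that, for all $n\ge3$ simultaneously, separation fails for both $\Sigma^1_n$ and $\Pi^1_n$. In each case two disjoint lightface sets cannot be separated by any boldface $\Delta^1_n$ set.*

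Kanovei–Lyubetsky [21] obtained this failure for one given $n$. The simultaneous failure was announced in the unpublished notes Harrington [74]; I know of no published proof.

## The Proof.

We begin in $L$ by describing the index set of the product. A *component* consists of:

- an integer $h\ge1$, its *grade*;
- a set of *points*, coloured so that each colour class has size between $\aleph_1$ and $\theta$;
- finitely many unary or binary relations on the points, depending only on colours.

It is *unary* if it has no binary relation. We use the following countably many disjoint components.

For each class $\Gamma$ and each $\kappa\in C_\Gamma$ there is a *size component*. If $\Gamma=\Pi^1_2$, it has grade 1, no relations, and $\kappa$ points of one colour, called *small*. If $\Gamma$ is $\Sigma^1_{h+2}$ or $\Pi^1_{h+2}$ with $h\ge1$, it has grade $h$, with $\kappa$ *small* points and $\theta$ *large* points. Its one relation holds of exactly the small points in the $\Sigma$ case, and of exactly the large points in the $\Pi$ case.

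For each $h\ge1$ there is an *order component* of grade $h$. Its colours are the ordinals below $\kappa_{h+2}$, with $\theta$ points of each. Its two relations compare colours by $<$ and by $\le$.

The set $I$ of *slots* is generated as follows.

1. Every point is a slot, with no parents.
2. For each relation $e$ of a component of grade $h$, and each tuple of its points of the right length, there are $\theta$ slots of grade $h$ with that tuple as *parents*. They have *type* $B$ if $e$ holds of the tuple, and type $A$ otherwise.
3. A slot of grade $m>1$ has $\theta$ children of grade $m-1$ and type $B$. If it is itself of type $B$, it also has $\theta$ children of grade $m-1$ and type $A$.
4. A slot of grade 1 and type $B$ has $\theta$ children of grade 0, which have no type and no children. A slot of grade 1 and type $A$ has no children.

The *label* of a slot is an integer recording its component, whether it is a point, its grade if it is not, and the relation $e$ in case 2. It records neither type nor colour. *Twins* are slots with the same label, parents, and type or colour. Every slot other than a small point has $\theta$ twins. A set of slots is *closed* if it contains the parents of its members.

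Next come the trees. An *$\alpha$-block* is an $\omega$-sequence of countable subtrees of $2^{\le\alpha}$, in which every node below level $\alpha$ has two immediate successors and an extension on level $\alpha$. An *$\omega_1$-block* is an $\omega$-sequence of subtrees of $2^{<\omega_1}$ whose restrictions are all blocks. Products of trees are taken level by level.

Fix an $\omega_1$-block $\langle T^*_n\mid n<\omega\rangle$ by the usual construction in $L$. At a limit $\varepsilon$, let $\beta$ be least such that $L_\beta$ satisfies $ZF^-$, contains the trees built so far, and sees that $\varepsilon$ is countable. Take the $L$-least filter generic over $L_\beta$ for the finite support product of $\omega$ copies of each tree, and put tops on its branches. The construction is $\Sigma_1$ over $L_{\omega_1}$.

Each finite product of distinct $T^*_n$ is Souslin. Indeed, put a maximal antichain into a countable $M\prec L_{\omega_2}$, and let $\varepsilon=M\cap\omega_1$. The collapse of $M$ is a level of $L$ below $\beta$, so every node on level $\varepsilon$ extends a member of the antichain.

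A condition in $\mathbb K$ consists of an ordinal $\alpha<\omega_1$, a nonempty countable set $K_\alpha$ of $\alpha$-blocks, and a function $\gamma\mapsto b_\gamma\in K_\alpha$ on a countable closed set of slots. An extension has height $\alpha'\ge\alpha$, the restrictions of its blocks to $\alpha$ form exactly $K_\alpha$, and it end-extends each $b_\gamma$. This combines the standard forcings for adding Souslin and Kurepa trees (see Jech [71]). It is $\sigma$-closed, and it is $\omega_2$-cc by CH.

Let $W$ be the extension of $L$ by $\mathbb K$. There we have a tree $K=\bigcup_\alpha K_\alpha$, ordered by restriction, with cofinal branches $b_\gamma=\langle T^\gamma_n\mid n<\omega\rangle$ for $\gamma\in I$. By density the $b_\gamma$ are distinct, and each element of $K$ lies on one of them.

**Lemma 1.** *In $W$, let $T$ be a product of finitely many distinct trees $T^\gamma_n$, with $\gamma\in I\cup\{*\}$. Then $T$ is Souslin. The only cofinal branches of $K$, in $W$ or after forcing with $T$, are the $b_\gamma$.*

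*Proof.* In $L$ take a countable $M\prec H(\chi)$ containing the relevant names and conditions. Let $\varepsilon=M\cap\omega_1$, and let $g\subseteq\mathbb K\cap M$ be $M$-generic and contain the given condition. Then $g$ determines $K$ and the $b_\gamma$, $\gamma\in M$, below level $\varepsilon$. We identify $M$ with its collapse when forming $M[g]$.

Write $T=T'\times T''$, where $T'$ collects the factors $T^*_n$. Since $\sigma$-closed forcing preserves Souslin trees, each maximal antichain of $T'$ in $M[g]$ lies in $M$. So the branch below any $t\in T'_\varepsilon$ is $M[g]$-generic.

Now choose level $\varepsilon$ of the trees $T^\gamma_n$, $\gamma\in M\cap I$. For the factors of $T''$, use a filter on the finite support product of $\omega$ copies of each factor, generic over all the countably many models $M[g][t]$. For the other trees make any legitimate choice. Let $K_\varepsilon$ consist of the resulting blocks. This gives a lower bound $k$ for $g$, and the branch below each node of $T_\varepsilon$ is $M[g]$-generic.

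If a name in $M$ denotes a maximal antichain of $T$, then $k$ forces every node of $T_\varepsilon$ to extend a member of it. So the antichain is countable.

Suppose instead that $(k_0,t_0)\in M$, with $k_0\in g$, forces $\dot b\in M$ to be a cofinal branch of $K$ different from all the $b_\gamma$. Take $t\in T_\varepsilon$ above $t_0$. Then $(k,t)$ decides $\dot b$ below $\varepsilon$ to be a chain different from each $b_\gamma$, $\gamma\in M$. No member of $K_\varepsilon$ extends this chain, a contradiction. The same argument applies when there are no factors. ⊣

We now add the reals, using the almost disjoint coding of Jensen–Solovay [70]. Fix an almost disjoint family $\langle d_{\alpha,n,j}\mid\alpha<\omega_1,\ n,j<\omega\rangle$ of infinite subsets of $\omega$ which is $\Sigma_1$ over $L_{\omega_1}$. We identify reals with subsets of $\omega$, and put
$$R[\alpha,n]=\{j\mid R\cap d_{\alpha,n,j}\text{ is finite}\}.$$
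Subsets of $\omega$ code hereditarily countable sets in the usual way. For $u\in HC^W=L_{\omega_1}$, let $\ulcorner u\urcorner$ be the $L$-least code of $u$. Put $D_*(\alpha)=K_\alpha$. For $\gamma\in I$, let $D_\gamma(\alpha)$ list the label of $\gamma$, the block $b_\gamma\restriction\alpha$, and the blocks $b_{\gamma'}\restriction\alpha$ of the parents $\gamma'$ of $\gamma$ in order.

For $\gamma\in I\cup\{*\}$, a condition in $P(\gamma)$ is a triple $(s,\langle t_n\mid n<|s|\rangle,F)$, where $s\in2^{<\omega}$ and $t_n\in T^\gamma_{2n+s(n)}$. The set $F$ is finite, and each of its members has one of the forms

- $(\alpha,0,j)$, with $j\in\ulcorner D_\gamma(\alpha)\urcorner$;
- $(\alpha,n+1,j)$, with $n<|s|$, $\alpha\le|t_n|$ and $j\in\ulcorner t_n\restriction\alpha\urcorner$.

An extension lengthens $s$ and the $t_n$ and enlarges $F$. It puts no new 1 of $s$ into any $d_x$ with $x$ in the old $F$. Two conditions with the same $s$ and comparable nodes $t_n$ are therefore compatible.

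Let $P\in W$ be the finite support product of the $P(\gamma)$, and let $V$ be the extension of $W$ by $P$. The factor $P(\gamma)$ adds a real $R(\gamma)$ and cofinal branches $c^\gamma_n$ through $T^\gamma_{2n+R(\gamma)(n)}$. By density,
$$R(\gamma)[\alpha,0]=\ulcorner D_\gamma(\alpha)\urcorner,\qquad R(\gamma)[\alpha,n+1]=\ulcorner c^\gamma_n\restriction\alpha\urcorner .$$

**Lemma 2.** *$P$ is ccc. In $V$, the tree $T^\gamma_{2n+i}$ has a cofinal branch iff $R(\gamma)(n)=i$, and the only cofinal branches of $K$ are the $b_\gamma$.*

*Proof.* Let $p_\xi$, $\xi<\omega_1$, be conditions. We may assume that all nodes in any one $p_\xi$ have the same height. Thin out so that the supports form a $\Delta$-system and the strings $s$ agree on its root. Let $T$ be the product of the trees used on the root, and let $\tau_\xi\in T$ be the tuple of nodes of $p_\xi$ there. Then $p_\xi$ and $p_\eta$ are compatible whenever $\tau_\xi$ and $\tau_\eta$ are. By Lemma 1, $P$ is ccc. Moreover, some $T$-generic $c$ over $W$ contains uncountably many $\tau_\xi$, and the corresponding $p_\xi$ are pairwise compatible.

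Suppose that $p$ forces $\dot b$ to be a cofinal branch of $U$. Here $U$ is either $K$, or a tree $T^\gamma_{2n+i}$ where the string of $p$ at $\gamma$ has $s(n)=1-i$. Apply the preceding paragraph to conditions $p_\xi\le p$ deciding the node $u_\xi$ of $\dot b$ on level $\xi$. In $W[c]$ the $u_\xi$ with $\tau_\xi\in c$ generate a cofinal branch of $U$.

In the second case this is impossible, since $U$ is not a factor of $T$ and so $T\times U$ is Souslin. In the first case the branch is some $b_\gamma$, so uncountably many $u_\xi$ lie on $b_\gamma$. By ccc, some extension of $p$ forces uncountably many of the corresponding $p_\xi$ into the generic. It forces $\dot b=b_\gamma$. ⊣

So cofinalities are preserved. Put $x_\gamma=R(*)\oplus R(\gamma)$ and $X=\{x_\gamma\mid\gamma\in I\}$. The $x_\gamma$ are distinct, and counting nice names gives $2^{\aleph_0}=\theta$.

**The set $X$ is lightface $\Pi^1_2$ in $V$.** Consider the following conditions on $R^*\oplus R$, for all $\alpha<\omega_1$ and $n<\omega$.

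1. $R^*[\alpha,0]$ codes a set of $\alpha$-blocks, and $R[\alpha,0]$ codes a list whose second entry $b^\alpha$ belongs to that set.
2. $R^*[\alpha,n+1]$ codes a node $u^\alpha_n$ on level $\alpha$ of $T^*_{2n+R^*(n)}$.
3. $R[\alpha,n+1]$ codes a node $v^\alpha_n$ on level $\alpha$ of tree number $2n+R(n)$ of $b^\alpha$.
4. For $\beta<\alpha$, the objects $b^\beta,u^\beta_n,v^\beta_n$ are the restrictions of $b^\alpha,u^\alpha_n,v^\alpha_n$.

This is $\Pi_1$ over $HC$, hence $\Pi^1_2$, and each $x_\gamma$ satisfies it. Conversely, suppose it holds. By Lemma 2 the branches in 2 give $R^*=R(*)$. So the $b^\alpha$ form a branch of $K$, which is some $b_\gamma$. The branches in 3 then give $R=R(\gamma)$.

Identify $\gamma$ with $x_\gamma$. Having a given label is $\Pi^1_2$. So is the relation "$\gamma'$ is the $i$th parent of $\gamma$", since it says that certain coded blocks agree for all $\alpha$.

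A slot of grade 1 has type $B$ iff it has a child. A slot of grade $m>1$ has type $B$ iff it has a child not of type $B$. By induction, being of grade $m$ and type $B$ is $\Sigma^1_{m+2}$. Hence **each relation of a component of grade $h$ is lightface $\Sigma^1_{h+2}$.**

This gives half of the Theorem. The small points of the size component for $\Gamma$ and $\kappa$ form a lightface $\Gamma$ set of size $\kappa$. Next, order the points of the order component of grade $h$ by colour, and put all other reals into one class on top. Both this prewellordering and its complement are $\Sigma^1_{h+2}$, so $\delta^1_{h+2}>\kappa_{h+2}$.

For the other half we view the whole forcing from $L$. Let $\mathbb Q$ be the dense subset of $\mathbb K*\dot P$ consisting of the pairs $(k,p)$ in which $p$ is an actual finite condition, its slots lie in the domain of $k$, and the ordinals and nodes it mentions are within the height of $k$. The *support* of $(k,p)$ is the domain of $k$. For closed $J\subseteq I$, let $\mathbb Q_J$ be the set of conditions supported in $J$. Let $q\restriction J$ result from $q$ by deleting the slots outside $J$, keeping $K_\alpha$ and the coordinate $*$. Then:

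$(\dagger)$ *If $r\in\mathbb Q_J$ and $r\le q\restriction J$, then $r$ and $q$ are compatible.*

Indeed, each block that $q$ assigns outside $J$ extends to a block in the top level of $r$. So $\mathbb Q_J$ is a complete suborder of $\mathbb Q$.

A *name on $J$* is a $\mathbb Q_J$-name for a real. It is *countable* if it is a countable set of pairs $(\check n,q)$. Let $W_J$ be the extension of $W$ by the factors $P(\gamma)$, $\gamma\in J\cup\{*\}$. Every real of $W_J$ has a countable name on $J$. To see this, note that a nice name for it in $W$ is countable, hence in $L$, and attach to its conditions a single sufficiently strong $k$ from the generic.

An *isomorphism* is a bijection $f:J\to J'$ between countable closed sets which preserves labels and parents. The definition of the forcing mentions neither types nor colours, so $f$ induces an isomorphism $\mathbb Q_J\cong\mathbb Q_{J'}$, which acts on names. Call $f$ *exact* if it also preserves types and colours.

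Let $\mathcal F_0$ be the set of all isomorphisms. For $j\ge1$, put $f$ into $\mathcal F_j$ if:

(i) $f$ changes the type of a slot only when the slot has grade $>j$, or has grade $j$ and the change is from $A$ to $B$;

(ii) $f$ changes the colour of a point only when its component has grade $>j$, or is unary of grade $j$ and every relation true of the point is true of its image.

Note that $f\in\mathcal F_j$ implies $f^{-1}\in\mathcal F_{j-1}$.

**Lemma 3.** *Let $j\ge1$ and $f\in\mathcal F_j$. Then $f$ extends to a member of $\mathcal F_j$ on any larger countable closed set, with the new values outside any given countable set. If $f$ is exact, the extension can be taken exact.*

*Proof.* Add the new slots one at a time, parents first. At each step there will be uncountably many possible images. Send a point to a twin.

A slot attached to a tuple of points goes to a slot with the same label attached to the image tuple. If its grade is $>j$, any change of type is allowed. Otherwise (ii) shows that a change can only be from $A$ to $B$, at grade $j$.

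Send a child of $\gamma$ to a child of the image of $\gamma$, of the same type if possible. This can fail only if $\gamma$ has type $B$ and its image has type $A$. Then $\gamma$ has grade $m>j\ge1$ by (i), and the child has grade $m-1\ge j$ and type $A$. Send it to a child of type $B$, as (i) permits. If $f$ is exact, no change is ever needed. ⊣

**Lemma 4.** *Let $f:J\to J'$ be an isomorphism, let $\sigma$ be a finite tuple of names on $J$, and suppose that $q\Vdash\varphi(\sigma)$.*

*(1) If $q\in\mathbb Q_J$, $\varphi$ is $\Sigma^1_{j+2}$ and $f\in\mathcal F_j$, then $fq\Vdash\varphi(f\sigma)$.*

*(2) If $q\in\mathbb Q_J$, $\varphi$ is $\Pi^1_{j+2}$ and $f^{-1}\in\mathcal F_j$, then $fq\Vdash\varphi(f\sigma)$.*

*(3) If $\varphi$ is projective, then $q\restriction J\Vdash\varphi(\sigma)$.*

*Proof.* We prove (1) and (2) by induction on $j$. For $j=0$, Shoenfield absoluteness lets us evaluate $\varphi$ in the extensions by $\mathbb Q_J$ and $\mathbb Q_{J'}$, which $f$ identifies.

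Let $j\ge1$ and $\varphi=\exists y\,\psi$, where $\psi$ is $\Pi^1_{j+1}$. Take any $r'\le fq$. Since $f^{-1}(r'\restriction J')\le q$, there are $r\le f^{-1}(r'\restriction J')$ and a countable name $\tau$ with $r\Vdash\psi(\tau,\sigma)$. By Lemma 3, extend $f$ to $g\in\mathcal F_j$, defined on the supports of $r$ and $\tau$, with new values outside the support of $r'$. As $g^{-1}\in\mathcal F_{j-1}$, (2) for $j-1$ gives $gr\Vdash\psi(g\tau,f\sigma)$. By $(\dagger)$, $gr$ is compatible with $r'$. This proves (1).

For (2), suppose that $r\le fq$ forces $\neg\varphi(f\sigma)$. Extend $f^{-1}$ to $g\in\mathcal F_j$ defined on the support of $r$. By (1), $gr\le q$ forces $\neg\varphi(\sigma)$, a contradiction.

For (3), let $r\le q\restriction J$. Extend the identity on $J$ to an exact $g$ defined on the support of $q$, with new values outside the support of $r$. By (1), $gq\Vdash\varphi(\sigma)$. By $(\dagger)$, $gq$ is compatible with $r$. ⊣

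**We finish (a).** Suppose that $Y=\{x\mid\varphi(x,z)\}$, with $\varphi$ a $\Gamma$ formula, has uncountable cardinality $\mu\notin C_\Gamma$. Let $\lambda=\sup(C_\Gamma\cap\mu)$. The hypotheses on $C_\Gamma$ give $\lambda\in C_\Gamma$ and $\operatorname{cf}\lambda>\omega$. So $\lambda<\mu<\theta$, and $\lambda^{\aleph_0}=\lambda$ in $L$.

Call the size component for $\Gamma'$ and $\kappa$ *hidden* if $\Gamma'\not\subseteq\Gamma$. If it is not hidden then $\kappa\in C_\Gamma$, so $\kappa\le\lambda$ or $\kappa>\mu$. Let $\zeta$ be a name for $z$ on a countable closed set $J_0$. Let $S_0$ consist of $J_0$ and the small points of the unhidden components with $\kappa\le\lambda$.

There are at most $\lambda$ countable names on $S_0$, so some $x\in Y$ has none. Take a countable name $\sigma$ for $x$ on a countable closed $J\supseteq J_0$. Let $S_1$ consist of $S_0$ and those small points of hidden components which lie in $J$.

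We define $S$ and, in $L$, isomorphisms $f_\xi$ ($\xi<\mu^+$) with domain $J$. They will fix $J\cap S$ pointwise, and the sets $f_\xi[J\setminus S]$ will be pairwise disjoint.

*Case 1: $x$ has no countable name on $S_1$.* Put $S=S_1$. Each slot of $J\setminus S$ has more than $\mu$ twins, so we can choose the $f_\xi$ to be exact, recursively in $\xi$.

*Case 2: $x$ has such a name.* Choose $\sigma$ and $J$ again so that $J_0\subseteq J\subseteq S_1$, and put $S=S_0$. Now $J\setminus S$ consists of small points of hidden components, and these have no descendants in $J$. Let $f_\xi$ send them to fresh large points of the same components.

- If $\Gamma=\Sigma^1_{j+2}$, a hidden component has grade $>j$ or is a component for $\Pi^1_{j+2}$. So $f_\xi\in\mathcal F_j$.
- If $\Gamma=\Pi^1_{j+2}$ with $j\ge1$, it has grade $>j$ or is a component for $\Sigma^1_{j+2}$. So $f_\xi^{-1}\in\mathcal F_j$.
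- If $\Gamma=\Pi^1_2$, there is nothing to check.

In both cases Lemma 4 applies to $\varphi$ and $f_\xi$, and $x$ has no countable name on $J\cap S$. Choose $q\in\mathbb Q_J$ in the generic which forces both $\varphi(\sigma,\zeta)$ and that $\sigma$ differs from every countable name on $J\cap S$. This is possible by Lemma 4(3), and because the second statement concerns only the $\mathbb Q_J$-extension. Then $f_\xi q$ forces the same two statements about $f_\xi\sigma$.

By $(\dagger)$, any $r\le q$ is compatible with $f_\xi q$ for all but countably many $\xi$. So $\mu^+$ many $f_\xi q$ lie in the generic, and the corresponding $f_\xi\sigma$ denote members of $Y$.

These members are distinct. For $\xi\ne\eta$ the models $W_{f_\xi[J]}$ and $W_{f_\eta[J]}$ are mutually generic over $W_{J\cap S}$. A common value would therefore lie in $W_{J\cap S}$, and so would have a countable name on $J\cap S$. Thus $|Y|>\mu$, a contradiction.

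**We finish (b).** Let $n=j+2\ge3$. Suppose that $q$ forces $\langle\dot y_\xi\mid\xi<\kappa_n^+\rangle$ to be increasing in an asymmetric relation $\prec$ which is $\Sigma^1_n$ in a countable name $\zeta$. For each $\xi$ choose $q_\xi\le q$ and a countable name $\sigma_\xi$ with $q_\xi\Vdash\dot y_\xi=\sigma_\xi$. Let $J_\xi$ be a countable closed set supporting $q_\xi$, $\sigma_\xi$ and $\zeta$.

In $L$ we have $\kappa_n^{\aleph_0}=\kappa_n$, so we may assume that the $J_\xi$ form a $\Delta$-system. The components of grade $\le j$ have at most $\kappa_n$ colours in all. By counting, there are $\xi<\eta$ and an isomorphism $e:J_\xi\to J_\eta$ such that:

- $e$ fixes the root pointwise;
- $e$ preserves all types, and all colours in components of grade $\le j$;
- $eq_\xi=q_\eta$ and $e\sigma_\xi=\sigma_\eta$.

The union $r$ of $q_\xi$ and $q_\eta$ is a condition, and it forces $\sigma_\xi\prec\sigma_\eta$. The map $e\cup e^{-1}$ belongs to $\mathcal F_j$, fixes $r$ and $\zeta$, and exchanges $\sigma_\xi$ with $\sigma_\eta$. By Lemma 4(1), $r$ also forces $\sigma_\eta\prec\sigma_\xi$, which is absurd.

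So every $\Delta^1_n$ prewellordering has length less than $\kappa_n^+$. The Theorem is proved. ⊣

*Proof of Corollary 2.* For each $h\ge1$ add two unary components of grade $h$. Each has relations $e_0,e_1$ and three colours, with $\theta$ points of each colour. For $i=0,1$, points of colour $i$ satisfy $e_i$ but not $e_{1-i}$. Points of colour 2 satisfy neither relation in the first component, and both in the second. These components have no small points, so the proofs of (a) and (b) are unaffected.

In either component let $U_i=\{x_\gamma\mid\gamma\text{ is a point of colour }i\}$. In the first, $U_i$ is defined by $e_i$ and is lightface $\Sigma^1_{h+2}$. In the second, it is defined by $\neg e_{1-i}$ and is lightface $\Pi^1_{h+2}$.

Suppose that $q$ forces a set $D$, given by fixed $\Sigma^1_{h+2}$ and $\Pi^1_{h+2}$ formulas in a countable name $\zeta$, to contain $U_0$ and miss $U_1$. Let $J$ be a countable closed set supporting $q$ and $\zeta$, and let $\gamma\notin J$ be a point of colour 2. The canonical name for $x_\gamma$ is a name on $\{\gamma\}$. By Lemma 4(3), some $r\le q$ in $\mathbb Q_{J\cup\{\gamma\}}$ decides whether $x_\gamma\in D$.

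For $i=0,1$, let $f_i$ fix $J$ pointwise and send $\gamma$ to a point $\gamma_i\notin J$ of colour $i$. In the first component $f_i\in\mathcal F_h$, and in the second $f_i^{-1}\in\mathcal F_h$. Both $D$ and its complement have definitions of both forms. So by Lemma 4, $f_ir\le q$ decides "$x_{\gamma_i}\in D$" the same way that $r$ decides "$x_\gamma\in D$". For one of the two values of $i$ this contradicts the choice of $q$. ⊣

**Remarks.** In Corollary 2, reduction and uniformization also fail for $\Sigma^1_n$ and $\Pi^1_n$ for all $n\ge3$. Taking $\theta=\aleph_1$ gives these failures together with CH.

Several hypotheses of the Theorem are unavoidable. The sets $C_\Gamma$ must increase with $\Gamma$, contain $2^{\aleph_0}$, and be closed under countable suprema. They must contain $\aleph_1$ unless $\omega_1$ is inaccessible in $L$. The countability of $C_\Gamma$ and the remaining cofinality assumptions are conveniences of the proof, and I do not claim that they are necessary.

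Since all our trees have height $\omega_1$, the definition of $X$, unlike Friedman's, is not absolute for arbitrary set forcing. I do not know whether the Theorem has a version in which $\Sigma^1_2$ sets have the perfect set property.

## References

Ash–Knight [90]. Pairs of recursive structures. *Ann. Pure Appl. Logic* 46.

Blass [93]. Simple cardinal characteristics of the continuum. In *Set Theory of the Reals*, Israel Math. Conf. Proc. 6.

David [82]. A very absolute $\Pi^1_2$ real singleton. *Ann. Math. Logic* 23.

Fischer–Friedman–Zdomskyy [13]. Cardinal characteristics, projective wellorders and large continuum. *Ann. Pure Appl. Logic* 164.

Friedman [94]. A large $\Pi^1_2$ set, absolute for set forcings. *Proc. Amer. Math. Soc.* 122.

Harrington [74]. The constructible reals can be anything. Unpublished notes, with addenda.

Harrington [77]. Long projective wellorderings. *Ann. Math. Logic* 12.

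Hoffelner [26]. Martin's Axiom, large continuum and global $\Sigma^1_n$-uniformization. arXiv:2605.21189.

Jech [71]. Trees. *J. Symbolic Logic* 36.

Jensen–Solovay [70]. Some applications of almost disjoint sets. In *Mathematical Logic and Foundations of Set Theory*, North-Holland.

Kanovei–Lyubetsky [21]. Models of set theory in which the separation theorem fails. *Izv. Math.* 85.

Steel [78]. Forcing with tagged trees. *Ann. Math. Logic* 15.
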